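\documentclass[11pt,reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Finite $p$-groups built from graphs]{Finite $p$-groups built from graphs and\\ applications to two Kourovka problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach explicit finite $p$-groups to graphs and count their automorphisms by an elementary argument. An octagon with one diagonal yields a nontrivial $p$-group $G$ with $|\Aut(G)|=|G|$. Dense graphs yield, for every $\alpha>0$, a $p$-group $P$ with $|\Aut(P)|<\varphi(|P|)^\alpha$. Gan, Omirov and Ruan obtained these statements for $p\geq7$. The proof given here covers all primes and uses no Lie algebras, pro-$p$ groups, cohomology or computer calculations.
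\end{abstract}
\thanks{\textit{MSC2020:} Primary 20D45; Secondary 20D15.}
\thanks{\textit{Key words:} finite $p$-group; automorphism group; central extension; cyclotomic integers; graph.}

\maketitle

\section{Introduction}

It was long expected that the order of a nonabelian finite $p$-group divides the order of its automorphism group \cite[Problem~12.77]{Kourovka}. Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ} refuted this. Their counterexamples are quotients of a uniform pro-$p$ group whose Lie algebra has nonzero center and no outer derivations.

MacHale's Problem~16.63 in the \emph{Kourovka Notebook} \cite{Kourovka} concerns the borderline case: can a nontrivial $p$-group of odd order have exactly as many automorphisms as elements? Kriebel proposed a computer-assisted candidate, which we know only through the account in \cite{GOR}. Gan, Omirov and Ruan \cite[Theorem~1.1]{GOR} proved that the answer is yes for all $p\geq7$. They construct a $20$-dimensional Lie algebra, determine its derivations modulo $p$, pass to groups by the Baker--Campbell--Hausdorff formula, and follow automorphisms through the layers of a filtration. We give a short direct proof that is valid for every prime.

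\begin{theorem}\label{thm:equal}
Let $p$ be any prime. Then some nontrivial finite $p$-group $G$ satisfies
\[
|\Aut(G)|=|G|.
\]
\end{theorem}

The same construction shows how small an automorphism group can be. Write $\varphi$ for Euler's function. The next question is Problem~20.26(a) of \cite{Kourovka}, and part~(b) of that problem restricts it to nilpotent groups.

\begin{question}[{\cite[Question~4.1]{GJ}}]
Is there an $\alpha>0$ for which all finite groups $G$ satisfy $|\Aut(G)|\geq\varphi(|G|)^\alpha$?
\end{question}

A negative answer, by $p$-groups with $p\geq7$, is stated in \cite[Theorem~1.3]{GOR}, where the end of the proof is deferred to a separate manuscript. We prove it for every prime, with an explicit bound.

\begin{theorem}\label{thm:small}
Let $p$ be any prime and let $\alpha>0$. Then some finite $p$-group $P$ satisfies
\[
|\Aut(P)|<\varphi(|P|)^\alpha .
\]
More precisely, for infinitely many $N$ there is a group $P$ of order $p^N$ with $\log_p|\Aut(P)|\leq 6p^{1/4}N^{3/4}$.
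\end{theorem}

Both theorems follow from one formula. From a suitable graph with $v$ vertices and $m$ edges we build, for all large $n$, a group with center of order $p^{nm}$ and outer automorphism group of order $p^{nv+c}$, where $c$ does not depend on $n$. If $m=v+1$, the two orders agree when $n=c$. If $m$ is much larger than $v$, the automorphism group is small. The main simplification is that a single automorphism of order $p$, multiplication by a root of unity, does the work of the Levi factor $\mathfrak{sl}_2$ in \cite{GOR}. The rest of the group then has class two and can be written down directly.

Several ideas come from earlier work. Letting the center outgrow the outer automorphism group along a sequence of groups is the strategy of \cite{GJ}. From \cite{GOR} we take three devices: equating two linear functions of $n$, altering a central extension to destroy unwanted symmetries, and enlarging the center by pairing copies of one module. Groups of class two defined by graphs and made rigid by power relations go back to Heineken and Liebeck \cite{HL}. Condition (A1) below is part of Mekler's definition of a nice graph \cite{Mekler}, and the count of central automorphisms is as in Adney and Yen \cite{AY}. Our proofs do not use any result of these papers.

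Section~\ref{sec:construction} constructs the groups and records their commutators and $p$th powers. Section~\ref{sec:aut} computes the order of their automorphism groups (Theorem~\ref{thm:formula}). In Sections~\ref{sec:1663} and~\ref{sec:2026} we choose the graphs and deduce Theorems~\ref{thm:equal} and~\ref{thm:small}, respectively.

\section{Construction of the groups}\label{sec:construction}

In this section we define a biadditive map from a graph and use it to form a central extension. Throughout, $p$ is a prime and $n\geq p+1$ is an integer.

\subsection{The coefficient ring}

Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity, and put
\[
\pi=1-\zeta,\qquad R=\mathbb Z[\zeta]/(\pi^n).
\]
Recall that $\mathbb Z[\zeta]/(\pi)=\mathbb F_p$, that $(1-\zeta^k)=(\pi)$ whenever $p\nmid k$, and that $(p)=(\pi^{p-1})$, since $p=\prod_{k=1}^{p-1}(1-\zeta^k)$. Thus $R$ is a local ring with residue field $\mathbb F_p$. For $0\leq j\leq n$, the ideal $\pi^jR$ has order $p^{n-j}$ and annihilator $\pi^{n-j}R$. Complex conjugation induces an automorphism $r\mapsto\bar r$ of $R$, and $\bar r\equiv r\pmod\pi$.

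\subsection{The form associated with a graph}

We call a finite simple graph $\Gamma$ \emph{admissible} if the following hold.
\begin{enumerate}[(A1)]
\item For any distinct vertices $a$ and $c$, some vertex $d\neq a$ is adjacent to $c$ but not to $a$.
\item There is an edge that no nonidentity automorphism of $\Gamma$ maps to itself.
\end{enumerate}
Fix an admissible graph $\Gamma$ with $v$ vertices and $m$ edges. Number the vertices $1,\dots,v$ so that the edge in (A2) is $\{1,2\}$.

Let $V=R^v$, with standard basis $e_1,\dots,e_v$. Let $Z$ be the free $R$-module with one basis vector $z_{ab}$ for each edge $\{a,b\}$, $a<b$. For $x,y\in V$, define
\[
\beta(x,y)=\sum_{\substack{\{a,b\}\text{ an edge}\\ a<b}}x_a\bar y_b\,z_{ab},
\qquad
\omega(x,y)=\beta(x,y)-\beta(y,x).
\]
These maps are biadditive, and $\beta(\zeta x,\zeta y)=\beta(x,y)$. For $r\in R$ and a vertex $d$, we have
\begin{equation}\label{eq:star}
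\omega(x,re_d)=\sum_{c<d}x_c\bar r\,z_{cd}-\sum_{c>d}\bar x_c r\,z_{dc},
\end{equation}
where $c$ runs over the neighbors of $d$. Every vertex has a neighbor by (A1), so \eqref{eq:star} gives
\begin{equation}\label{eq:nondeg}
\omega(x,\pi^jV)=0\quad\Longrightarrow\quad x\in\pi^{n-j}V\qquad(0\leq j\leq n).
\end{equation}

The size of the subgroup $\omega(x,V)$ of $Z$ detects the coordinate axes.

\begin{lemma}\label{lem:axes}
Let $x\in V$, and suppose that $x_a$ is a unit. Then $|\omega(x,V)|\geq|R|^{\deg a}$, with equality if and only if $x\in Re_a$.
\end{lemma}

\begin{proof}
Project $\omega(x,V)$ to the $\deg a$ coordinates indexed by the edges containing $a$. Let $b$ be a neighbor of $a$. By \eqref{eq:star}, the projection of $\omega(x,re_b)$ is supported on the edge $\{a,b\}$, and its coordinate there runs through $R$ as $r$ does. Hence the projection is surjective.

If $x\in Re_a$, all other coordinates vanish on $\omega(x,V)$, so the projection is injective. If instead $x_c\neq0$ for some $c\neq a$, choose $d$ as in (A1). No edge contains both $a$ and $d$, so \eqref{eq:star} shows that $\omega(x,e_d)$ is a nonzero element of the kernel.
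\end{proof}

\subsection{The central extension}

\begin{construction}\label{con:G}
Let $Q=V\times\mathbb F_p$, with product
\[
(x,i)(y,j)=(x+\zeta^iy,\ i+j).
\]
Thus $Q=V\rtimes T$, where $T$ is generated by $t=(0,1)$. Since $\zeta\equiv1\pmod\pi$, there is a homomorphism
\[
\chi\colon Q\to\mathbb F_p,\qquad \chi(x,i)=i+x_1+\dots+x_v \bmod\pi .
\]
Enlarge the additive group $Z$ by an element $w$ with $pw=z_{12}$; that is, put $\widehat Z=(Z\oplus\mathbb Zw)/\mathbb Z(pw-z_{12})$. Then $Z$ is a subgroup of index $p$ in $\widehat Z$. Let $H=Q\times\widehat Z$, with product
\begin{equation}\label{eq:product}
(x,i,z)(y,j,z')=\bigl(x+\zeta^iy,\ i+j,\ z+z'+\beta(x,\zeta^iy)\bigr).
\end{equation}
This is a group law because $\beta$ is biadditive and $\zeta$-invariant. Finally, set
\[
G=G(\Gamma,n)=\{(x,i,z)\in H : z\in\chi(x,i)w+Z\}.
\]
\end{construction}

The set $G$ is the kernel of a homomorphism $H\to\widehat Z/Z$, so it is a subgroup. We identify $z\in Z$ with $(0,0,z)$. Then $Z$ is central in $G$ and $G/Z=Q$. We say that $(x,i,z)\in G$ \emph{lies over} $(x,i)$. Note that
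\begin{equation}\label{eq:Q}
Q'=\pi V,\qquad Z(Q)=\pi^{n-1}V,\qquad C_Q(Q')=V,
\end{equation}
where the last equality holds because $\pi^2V\neq0$.

\begin{lemma}\label{lem:structure}
The group $G$ has the following properties.
\begin{enumerate}[\rm(a)]
\item If $g$ and $h$ lie over $x,y\in V$, respectively, then $[g,h]=\omega(x,y)$.
\item If $g$ lies over $t$ and $h$ lies over an element of $Z(Q)$, then $gh=hg$.
\item If $g$ lies over $(re_a,k)$, where $r\in R$ and $k\neq0$, then $g^p\in Z$ and
\[
g^p\equiv\chi(re_a,k)\,z_{12}\pmod{pZ}.
\]
\item We have $Z(G)=Z\leq G'$, and $G/G'$ is elementary abelian of order $p^{v+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are read off from \eqref{eq:product}; for (b), note that $\zeta$ fixes $\pi^{n-1}V$ pointwise.

For (c), write $g=(re_a,k,z)$. The map $\beta$ vanishes on $Re_a\times Re_a$, and $1+\zeta^k+\dots+\zeta^{(p-1)k}=0$. Hence $g^p=(0,0,pz)$. Now use $z\in\chi(re_a,k)w+Z$ and $pw=z_{12}$.

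For (d), a central element of $G$ lies over some $x\in Z(Q)\leq V$. Then $\omega(x,V)=0$ by (a), and $x=0$ by \eqref{eq:nondeg}. Thus $Z(G)=Z$. The commutators $\omega(re_a,e_b)=rz_{ab}$, taken over all $r\in R$ and all edges, generate $Z$. Hence $Z\leq G'$ and $G/G'\cong Q/\pi V\cong\mathbb F_p^{\,v+1}$.
\end{proof}

\section{The order of the automorphism group}\label{sec:aut}

In this section we prove the formula on which both applications rest.

\begin{theorem}\label{thm:formula}
Let $\Gamma$ be an admissible graph with $v$ vertices and $m$ edges, let $n\geq p+1$, and let $G=G(\Gamma,n)$. Then
\begin{align*}
\log_p|G|&=n(v+m)+1,\\
\log_p|\Aut(G)|&=2(n-1)v+(p-1)m(v+1)-p+2.
\end{align*}
\end{theorem}

Since $Z=Z(G)$, each $\psi\in\Aut(G)$ induces an automorphism of $Q$, which we also call $\psi$. Let $K$ and $A$ be the kernel and the image of the resulting homomorphism $\Aut(G)\to\Aut(Q)$, and let $A_0$ be the stabilizer of the subgroup $T$ in $A$. We compute $|K|$, $|A:A_0|$ and $|A_0|$ in turn.

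\subsection{Reduction to the stabilizer of \texorpdfstring{$T$}{T}}

\begin{lemma}\label{lem:kernel}
We have $|K|=p^{(p-1)m(v+1)}$.
\end{lemma}

\begin{proof}
Each element of $K$ has the form $g\mapsto gf(g)$ with $f\in\Hom(G,Z)$. Conversely, every $f\in\Hom(G,Z)$ vanishes on $Z\leq G'$, so $g\mapsto gf(g)$ is an injective endomorphism and belongs to $K$. Hence $|K|=|\Hom(G/G',Z)|$. Here $G/G'\cong\mathbb F_p^{\,v+1}$, and $\{z\in Z:pz=0\}=\pi^{n-p+1}Z$ has order $p^{(p-1)m}$.
\end{proof}

\begin{lemma}\label{lem:orbit}
We have $|A:A_0|=p^{(n-1)v}$.
\end{lemma}

\begin{proof}
Let $\psi\in\Aut(G)$. By \eqref{eq:Q}, $\psi$ preserves $V$, so $\psi(t)=(y,k)$ with $k\neq0$. Choose $g\in G$ over $t$, and write $\psi(g)=hg^k$, where $h$ lies over $y$. The preimage of $Z(Q)$ in $G$ is characteristic, and $g$ centralizes it by Lemma~\ref{lem:structure}(b). So $\psi(g)$ centralizes it, and therefore so does $h$. This means that $\omega(y,\pi^{n-1}V)=0$. By \eqref{eq:nondeg}, $y\in\pi V=(1-\zeta^k)V$.

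Write $y=(1-\zeta^k)x$. Then $\psi(t)=(x,0)\,t^k(x,0)^{-1}$, so $\psi(T)$ is conjugate to $T$ in $Q$. As $A$ contains $\Inn(Q)$, the $A$-orbit of $T$ is exactly its conjugacy class. An element $x\in V$ normalizes $T$ if and only if $\pi x=0$. Hence this class has $|V:\pi^{n-1}V|=p^{(n-1)v}$ members.
\end{proof}

\subsection{Determination of the stabilizer}

For $u\in R^v$ and $x\in V$, write $ux=(u_1x_1,\dots,u_vx_v)$.

\begin{proposition}\label{prop:stabilizer}
The group $A_0$ consists of the maps $(x,i)\mapsto(ux,i)$ for which
\begin{equation}\label{eq:u}
u_1,\dots,u_v\in1+\pi R\qquad\text{and}\qquad u_1\bar u_2\in1+pR.
\end{equation}
In particular, $|A_0|=p^{(n-1)v-p+2}$.
\end{proposition}

\begin{proof}
Let $\psi\in\Aut(G)$ induce an element of $A_0$, say $\psi(t)=t^k$ with $k\in\mathbb F_p^\times$. Then $\psi$ restricts to an additive automorphism of $V$. Conjugation by $t$ and Lemma~\ref{lem:structure}(a) give
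\begin{equation}\label{eq:compat}
\psi(\zeta x)=\zeta^k\psi(x),\qquad
\psi\bigl(\omega(x,y)\bigr)=\omega\bigl(\psi(x),\psi(y)\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{We have $\psi(e_a)=u_ae_{\sigma(a)}$ for some units $u_a$ and some $\sigma\in\Aut(\Gamma)$.}

By the first identity in \eqref{eq:compat}, the vectors $\psi(e_1),\dots,\psi(e_v)$ span $V$ over $R$. Their determinant is therefore nonzero modulo $\pi$, and so is one of the terms in its expansion. This gives a permutation $\sigma$ such that the $\sigma(a)$th coordinate of $\psi(e_a)$ is a unit for every $a$. By \eqref{eq:compat} and Lemma~\ref{lem:axes},
\[
|R|^{\deg a}=|\omega(e_a,V)|=|\omega(\psi(e_a),V)|\geq|R|^{\deg\sigma(a)}.
\]
Since $\sum_a\deg a=\sum_a\deg\sigma(a)$, equality holds for every $a$. Lemma~\ref{lem:axes} now gives $\psi(e_a)=u_ae_{\sigma(a)}$ with $u_a$ a unit. For units $r$ and $s$, we have $\omega(re_a,se_b)\neq0$ exactly when $a$ and $b$ are adjacent. Hence $\sigma\in\Aut(\Gamma)$ by \eqref{eq:compat}.

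\smallskip
\noindent\textbf{Step 2.} \emph{We have $\sigma=1$ and $k=1$, and \eqref{eq:u} holds.}

We apply Lemma~\ref{lem:structure}(c) to $g$ and $\psi(g)$ for two choices of $g$. If $g$ lies over $(0,1)$, then $\psi(g)$ lies over $(0,k)$. Comparing $p$th powers gives
\begin{equation}\label{eq:z12}
\psi(z_{12})\equiv kz_{12}\pmod{pZ}.
\end{equation}
If $g$ lies over $(-e_a,1)$, then $g^p\in pZ$, and so $\psi(g)^p\in pZ$. Since $\psi(g)$ lies over $(-u_ae_{\sigma(a)},k)$ and $z_{12}\notin pZ$, we obtain
\begin{equation}\label{eq:ua}
u_a\equiv k\pmod\pi\qquad\text{for every }a.
\end{equation}

On the other hand, $z_{12}=\omega(e_1,e_2)$, so
\[
\psi(z_{12})=\omega(u_1e_{\sigma(1)},u_2e_{\sigma(2)}).
\]
This vector is supported on the edge $\{\sigma(1),\sigma(2)\}$. By \eqref{eq:z12}, that edge is $\{1,2\}$, and (A2) forces $\sigma=1$. Now \eqref{eq:z12} reads $u_1\bar u_2\equiv k\pmod{pR}$. Reducing modulo $\pi$ and using \eqref{eq:ua}, we get $k^2=k$ in $\mathbb F_p$. Thus $k=1$, and \eqref{eq:u} follows. Moreover, $\psi$ is now $R$-linear on $V$ by \eqref{eq:compat}, so $\psi(x,i)=(ux,i)$.

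\smallskip
\noindent\textbf{Step 3.} \emph{Every $u$ satisfying \eqref{eq:u} occurs.}

Write $u_1\bar u_2=1+ps$ with $s\in R$. Define an additive map $\theta\colon\widehat Z\to\widehat Z$ by
\[
\theta(rz_{ab})=u_a\bar u_b\,rz_{ab}\quad(r\in R),\qquad\theta(w)=w+sz_{12}.
\]
It is well defined because $p\,\theta(w)=(1+ps)z_{12}=\theta(z_{12})$. It is bijective on $Z$ and induces the identity on $\widehat Z/Z$, so it is an automorphism. Since $\theta(\beta(x,y))=\beta(ux,uy)$, the map $(x,i,z)\mapsto(ux,i,\theta(z))$ is an automorphism of $H$. It preserves $G$ because $\chi(ux,i)=\chi(x,i)$.

\smallskip
It remains to count the solutions of \eqref{eq:u}. Each of $u_2,\dots,u_v$ may be chosen in $p^{n-1}$ ways. Then $u_1$ may be any of the $p^{n-p+1}$ elements of $\bar u_2^{-1}+pR$, all of which lie in $1+\pi R$. The total is $p^{(n-1)v-p+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
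We have $|G|=p\,|V|\,|Z|$ and $|\Aut(G)|=|K|\,|A:A_0|\,|A_0|$. Apply Lemmas~\ref{lem:kernel} and~\ref{lem:orbit} and Proposition~\ref{prop:stabilizer}.
\end{proof}

\section{Application to Kourovka Problem 16.63}\label{sec:1663}

For an even integer $v\geq8$, let $\Theta_v$ be the graph on $\mathbb Z/v\mathbb Z$ whose edges are the pairs $\{j,j+1\}$ and the diagonal $\{0,v/2\}$. It has $v+1$ edges.

\begin{lemma}\label{lem:graphs}
The graph $\Theta_v$ and its complement are admissible.
\end{lemma}

\begin{proof}
Let $a\neq c$ be vertices of $\Theta_v$, and take two neighbors of $c$. If each of them were equal or adjacent to $a$, then $\Theta_v$ would contain a cycle of length $3$ or $4$. But its cycles have length $v$ or $v/2+1\geq5$. This proves (A1) for $\Theta_v$. Condition (A1) for the pair $(a,c)$ in the complement is condition (A1) for the pair $(c,a)$ in $\Theta_v$, so it holds as well.

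The two graphs have the same automorphisms. Each of these preserves the set $\{0,v/2\}$ of vertices of degree three in $\Theta_v$, so it is a symmetry of the $v$-gon. Suppose that it preserves $\{0,b\}$, where $b=1$ or $b=2$. Comparing degrees shows that it fixes both $0$ and $b$. It therefore has the form $j\mapsto\pm j$, and it is the identity because $b\neq-b$. Hence (A2) holds for the edge $\{0,1\}$ of $\Theta_v$ and for the edge $\{0,2\}$ of its complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Let $G=G(\Theta_8,n)$. Theorem~\ref{thm:formula}, with $v=8$ and $m=9$, gives
\[
\log_p|G|=17n+1,\qquad\log_p|\Aut(G)|=16n+80p-95.
\]
Take $n=80p-96$, which is at least $p+1$ for every prime $p$. Then
\[
|\Aut(G)|=|G|=p^{1360p-1631}.\qedhere
\]
\end{proof}

\begin{remark}
For any $j\geq0$, the choice $n=80p-96+j$ gives $|G|=p^j|\Aut(G)|$. We have not tried to minimize the order. For $p\geq7$, the examples in \cite{GOR} have order $p^{7621}$ and are smaller than ours.
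\end{remark}

\section{Application to Kourovka Problem 20.26}\label{sec:2026}

We now apply the same formula to graphs with many edges.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $v\geq8$ be even, let $\Gamma$ be the complement of $\Theta_v$, and put $n=pv^2$ and $P=G(\Gamma,n)$. The number $m$ of edges of $\Gamma$ satisfies
\[
v+m=\binom v2-1\geq\frac{v^2}3,\qquad m(v+1)\leq\frac{v^3}2.
\]
Write $|P|=p^N$. By Theorem~\ref{thm:formula},
\[
N-1\geq\frac{pv^4}3,\qquad
\log_p|\Aut(P)|\leq2nv+pm(v+1)\leq\frac{5pv^3}2.
\]
Since $\varphi(|P|)\geq p^{N-1}$, it follows that $|\Aut(P)|<\varphi(|P|)^{8/v}$. Choosing $v\geq8/\alpha$ proves the first assertion. Moreover, $v\leq(3N/p)^{1/4}$, so
\[
\log_p|\Aut(P)|\leq\tfrac52\cdot3^{3/4}p^{1/4}N^{3/4}<6p^{1/4}N^{3/4}.
\]
As $N$ tends to infinity with $v$, the second assertion follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AY}
J.~E. Adney and T.~Yen, \emph{Automorphisms of a $p$-group}, Illinois J. Math. \textbf{9} (1965), 137--143.

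\bibitem{GOR}
Y.~Gan, B.~Omirov and J.~Ruan, \emph{Lie algebras with only inner derivations and applications to finite $p$-groups}, preprint (2026), arXiv:2605.04602.

\bibitem{GJ}
J.~Gonz\'alez-S\'anchez and A.~Jaikin-Zapirain, \emph{Finite $p$-groups with small automorphism group}, Forum Math. Sigma \textbf{3} (2015), e7; arXiv:1406.5772.

\bibitem{HL}
H.~Heineken and H.~Liebeck, \emph{The occurrence of finite groups in the automorphism group of nilpotent groups of class $2$}, Arch. Math. \textbf{25} (1974), 8--16.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}, 21st ed., Novosibirsk, 2026; arXiv:1401.0300.

\bibitem{Mekler}
A.~H. Mekler, \emph{Stability of nilpotent groups of class $2$ and prime exponent}, J. Symbolic Logic \textbf{46} (1981), 781--788.

\end{thebibliography}

\end{document}
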